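\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Painlev\'e property of flat structures\\ on an arbitrary $F$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that flat structures, and in particular Frobenius manifolds, have the Painlev\'e property with no assumption of semisimplicity or regularity.
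On an arbitrary $F$-manifold, the flat coordinates and the potential vector field continue meromorphically across every hypersurface whose tangent hyperplane is not a subalgebra containing the unit field and the Euler field.
This condition is sharp for every tangent algebra.
A regular $F$-manifold has no exceptional hyperplane.
We show that every regular flat structure is meromorphic on the universal covering of the space of canonical coordinates, that a holomorphic tau function is a common denominator, and that the structure is a limit of semisimple ones on this whole space.
\end{abstract}

\section{Introduction}

Flat coordinates were discovered by K. Saito in the theory of singularities and reflection groups \cite{Sai}.
B. Dubrovin \cite{Du1} recognized the same geometry in the WDVV equation and called it a Frobenius manifold.
One now separates this geometry into layers.
The product of vector fields alone defines an $F$-manifold in the sense of C. Hertling and Y. Manin \cite{HM}.
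A compatible flat connection on it is a {\it flat structure} \cite{Sab,Man,KMS}, and a Frobenius manifold has in addition a flat invariant metric.

The basic global fact about semisimple Frobenius manifolds is the {\it Painlev\'e property}.
As functions of the canonical coordinates, the flat coordinates and the potential extend meromorphically to the universal covering of the complement of the diagonals (Dubrovin \cite{Du1,Du2}; see T. Milanov \cite{Mil} for a detailed proof).
This rests on the theorems of T. Miwa \cite{Miw} and B. Malgrange \cite{Mal1} on isomonodromic deformations.
G. Cotti \cite{Co} has extended Dubrovin's analytic theory to semisimple flat structures.

Without semisimplicity the general results known to us are local.
An $F$-manifold is {\it regular} if multiplication by the Euler field has one Jordan block for each eigenvalue.
L. David and Hertling \cite{DH} constructed canonical coordinates in this case.
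A. Arsie and P. Lorenzoni \cite{AL} related regular flat structures of dimension three to the Painlev\'e equations PIV--PVI, and Lorenzoni and S. Perletti \cite{LP} studied regular Frobenius manifolds of low dimension.
H. Kawakami and T. Mano \cite{KM} described regular flat structures by deformations of generalized Okubo systems.
They obtained PII--PVI in dimension four, matched the coalescence cascade with the degeneration of Jordan forms, and proposed a uniform analytic study of the transcendents through potential vector fields.
Their paper is our starting point.

There are two obstacles to a global theory.
First, the Okubo system of a regular non-semisimple Frobenius manifold always has a nilpotent leading coefficient (Remark~\ref{rem:JMU}), so it is outside the setting of Jimbo--Miwa--Ueno \cite{JMU} and of Miwa's theorem.
Second, flat structures on a non-regular $F$-manifold may depend on arbitrary functions and may have natural boundaries.
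They obey partial differential equations which do not reduce to ordinary ones.
For such equations the Painlev\'e property means, following \cite{WTC} and R. S. Ward \cite{Wa}, that a singularity along a non-characteristic hypersurface can only be a pole.

In this paper we prove this property for all flat structures.
Call a hyperplane in a tangent space of an $F$-manifold {\it characteristic} if it is a subalgebra containing the unit field and the Euler field.
Our main result is the following (Theorem~\ref{thm:main}).
\begin{quote}
{\it On any $F$-manifold, a flat structure continues meromorphically across every boundary point of its domain at which the complex tangent hyperplane is not characteristic. Along a non-characteristic complex hypersurface it has neither branching nor an essential singularity.}
\end{quote}
The theorem also holds when there is no Euler field, and its hypothesis is sharp for every tangent algebra (Proposition~\ref{prop:sharp}).
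In the semisimple case the characteristic hypersurfaces are the diagonals, and we recover Dubrovin's theorem.
In general, a flat structure continues meromorphically in the directions of the powers of the Euler field and of the products of two nilpotent vectors (Corollary~\ref{cor:leaf}).

Regularity turns out to mean exactly that there is no characteristic hyperplane.
For regular flat structures we prove more, with no genericity or non-resonance assumption.
There is a tau function, defined by one formula for all Jordan types, which is holomorphic on the universal covering of the space of canonical coordinates and clears all poles of the flat coordinates and the potential vector field (Theorem~\ref{thm:tau}).
This applies, for example, to the ambient quantum cohomology of Fano complete intersections.
Moreover the degeneration of Jordan forms is realized by locally uniform limits on that covering (Theorem~\ref{thm:conf}).
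In particular every regular Frobenius manifold is a limit of semisimple ones and has a $G$-function.

The proof of the main theorem converts the nonlinear Cauchy problem into a linear evolution equation whose coefficients depend only on the $F$-manifold.
Its solution is a divergent series in the spectral parameter, which we make convergent by a gauge transformation.
Several ingredients come from elsewhere.
The statement is modelled on M. Zerner's theorem for linear equations \cite{Ze}.
The Cauchy problem was solved locally, with no control of the domain, in the unfolding theorem of Hertling and Manin \cite{HM2}.
Evolution of the $J$-function by differential operators appears formally in A. Givental's work \cite{Gi2}.
Birkhoff factorization of Gevrey series was used by H. Iritani \cite{Ir} to prove convergence of quantum cohomology, and by A. V. Domrin \cite{Do} to continue solutions of soliton equations.

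The paper is organized as follows.
In Section~\ref{sec:flat} we review flat structures and encode them by lattices, which stay holomorphic at the poles.
In Section~\ref{sec:cauchy} we solve the Cauchy problem for lattices on a domain independent of the data.
In Section~\ref{sec:main} we deduce the main theorem and show that it is sharp.
In Section~\ref{sec:tau} we construct the tau function from the generalized Okubo system, and in Section~\ref{sec:conf} we treat coalescence.
Appendix~\ref{app} contains the facts on Gevrey series used in Section~\ref{sec:cauchy}.

\section{Flat structure on an $F$-manifold}\label{sec:flat}

\subsection{Review on flat structure}

Let $M$ be a complex manifold of dimension $N$ with tangent sheaf $\Theta$.
It is an {\it $F$-manifold} if $\Theta$ has an $\cO$-bilinear, commutative and associative product $\circ$ with a unit $e$ such that
$\mathcal{L}_{X\circ Y}(\circ)=X\circ\mathcal{L}_Y(\circ)+Y\circ\mathcal{L}_X(\circ)$.
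An {\it Euler field} is a vector field $E$ with $\mathcal{L}_E(\circ)=\circ$.
In Sections~\ref{sec:flat}--\ref{sec:main} the $F$-manifold $M$ is fixed, and it may or may not be given an Euler field.
If it is not, all conditions involving $E$ are to be omitted, and $\C[E]$ means $\C e$.

\begin{definition}
A {\it flat structure} on an open subset of $M$ is a flat torsion-free holomorphic connection $\nabla$ on $\Theta$ such that $\nabla e=0$, the tensor $\nabla(\circ)$ is symmetric in its three arguments, and $\nabla\nabla E=0$.
\end{definition}

With an Euler field this is a Saito structure without metric \cite[Chapter VII]{Sab}; without one it is a flat $F$-manifold \cite{Man}.
Take flat coordinates $t=(t_1,\dots,t_N)$ and write vector fields as row vectors.
Let $\Phi_X$, $T=\Phi_E$ and $B$ be the matrices of $X\circ$, $E\circ$ and $\nabla E$.
(Our $T$ has the sign opposite to that of \cite{KM}.)
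Then $B$ is constant and
\begin{equation}\label{eq:str}
d\Phi=0,\qquad \Phi\wedge\Phi=0,\qquad [T,\Phi]=0,\qquad dT=\Phi+[\Phi,B].
\end{equation}
A {\it calibration} is a solution $S=I_N+\sum_{k\ge1}S_ku^{-k}$ of
\begin{equation}\label{eq:cal}
u\,dS=\Phi S
\end{equation}
which is holomorphic and invertible for $u\in\mathbb{P}^1\setminus\{0\}$.
On a simply connected domain there is exactly one with $S(p)=I_N$ at a given point $p$.

Put $J_k=eS_k$. Since $e\Phi=dt$, we have $dJ_{k+1}=dt\cdot S_k$.
Hence $J_1$ is a system of flat coordinates.
The second derivatives of $J_2$ are the structure constants of $\circ$, so $J_2$ is a {\it potential vector field}, that is, a solution of the extended WDVV equation of \cite{KMS,KM} up to affine terms.
For a Frobenius manifold with metric $\eta$ and $S(p)=I_N$, the function $\frac12\bigl(\eta(J_1,J_2)-\eta(e,J_3)\bigr)$ is a WDVV potential (cf.\ \cite{Du1}).
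Thus all these functions are meromorphic wherever the $S_k$ are.

\subsection{Lattices}

Let $\mathcal{K}$ be the sheaf on $M$ whose germs at $q$ are holomorphic functions on sets $V\times\{0<|u|<\rho\}$, where $V$ is a neighborhood of $q$.
Essential singularities at $u=0$ are allowed.
Let $\mathcal{R}\subset\mathcal{K}$ consist of the germs holomorphic at $u=0$.

\begin{definition}\label{def:lat}
A {\it lattice} is an $\mathcal{R}$-submodule $\cH\subset\mathcal{K}^N$ with the following properties.
\begin{enumerate}
\item[(i)] Locally $\cH$ is generated by the rows of a matrix $\Psi\in GL_N(\mathcal{K})$, called a {\it frame}.
\item[(ii)] $uX(\cH)\subset\cH$ for all $X\in\Theta$.
\item[(iii)] The operators $uX$ make $\cH/u\cH$ a locally free module of rank one over the algebra $(\Theta,\circ)$.
\end{enumerate}
It is {\it homogeneous} if it is stable under $f\mapsto(u\partial_u+E)f+fR$ for some matrix $R(u)$, holomorphic for small $u\ne0$ and constant along $M$.
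\end{definition}

A lattice is a $(T)$-structure in the sense of \cite{HM2} together with a basis of solutions.
Right multiplication by an invertible matrix depending only on $u$ takes lattices to lattices.

\begin{lemma}\label{lem:lat}
Let $\Omega\subset M$ be a connected open set.
\begin{enumerate}
\item[{\rm (i)}] Two lattices on $\Omega$ which agree on a non-empty open subset are equal. A lattice on $\Omega$ which is homogeneous on such a subset is homogeneous.
\item[{\rm (ii)}] The rows of a calibration generate a lattice, homogeneous if $E$ is given.
\item[{\rm (iii)}] Suppose that a lattice $\cH$ on $\Omega$ is generated on a non-empty open subset by a calibration $S$. Then all $S_k$ extend meromorphically to $\Omega$. Outside a hypersurface, the extension is a calibration of a flat structure and generates $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A row $f$ lies in $\cH$ if and only if the negative Laurent coefficients of $f\Psi^{-1}$ vanish. These are holomorphic functions, so the identity theorem applies.

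(ii) The first claim is immediate from (\ref{eq:cal}).
By (\ref{eq:str}), the matrix $(u\partial_u+E)S+BS$ also solves (\ref{eq:cal}). So it equals $-SR(u)$ for some $R$.

(iii) We use Birkhoff factorization with parameters (\cite{Mal1}, \cite[Chapter I, \S5]{Sab}).
It says that if a holomorphic family of invertible matrices on a circle, over a connected base, has a factorization $\Psi=GS$ at one point, then it has one outside a hypersurface, and the factors are meromorphic in the parameters.
Here $G$ and $S$ are holomorphic and invertible inside and outside the circle respectively, and $S(\infty)=I_N$.
Apply this to local frames on small circles $|u|=\rho$.
The factor $S$ depends on neither the frame nor $\rho$, so we get a meromorphic extension to all of $\Omega$.
Put $t=eS_1$. The identities $u\,dS=dS_1\cdot S$ and $dt(X\circ Y)=dt(Y)\,dS_1(X)$ persist, $dt(e)$ stays constant, and $Et$ stays affine in $t$.
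Hence $t$ defines a flat structure wherever $S$ is holomorphic and $dt_1\wedge\dots\wedge dt_N\ne0$.
\end{proof}

\begin{definition}
A {\it meromorphic flat structure} on $\Omega$ is a lattice as in Lemma~\ref{lem:lat}(iii).
{\it Meromorphic continuation} of a flat structure means analytic continuation of its lattice.
\end{definition}

So meromorphic continuation of a flat structure entails that of its flat coordinates, its potential vector field and, in the Frobenius case, its metric and WDVV potential.

\subsection{Characteristic hyperplanes}

\begin{definition}
A complex hyperplane in $T_qM$ is {\it characteristic} if it is a subalgebra containing $e$ and $E$.
A real or complex hypersurface is characteristic at $q$ if its complex tangent hyperplane at $q$ is.
\end{definition}

Let $\mathfrak{r}_q$ be the ideal of nilpotent elements of $T_qM$.
Note that $E\circ$ is regular at $q$ if and only if $\C[E]=T_qM$.

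\begin{lemma}\label{lem:char}
Every characteristic hyperplane at $q$ contains $\C[E]+\mathfrak{r}_q^2$.
There is none if and only if $\C[E]=T_qM$.
\end{lemma}

\begin{proof}
Let $\mathsf{A}=T_qM$ and let $\mathsf{A}'$ be a characteristic hyperplane.
It acts on the line $\mathsf{A}/\mathsf{A}'$ by a character.
The kernel $\mathfrak{c}=\{a\in\mathsf{A}':a\circ\mathsf{A}\subset\mathsf{A}'\}$ is an ideal of $\mathsf{A}$ of codimension two.
The radical of a two-dimensional algebra has square zero, so $\mathfrak{r}_q^2\subset\mathfrak{c}\subset\mathsf{A}'$.

Suppose that $\C[E]\ne\mathsf{A}$.
If two distinct characters of $\mathsf{A}$ agree on $\C[E]$, the kernel of their difference is characteristic.
Otherwise $\C[E]$ contains all idempotents, and by Nakayama's lemma $\C[E]+\mathfrak{m}^2\neq\mathsf{A}$ for some maximal ideal $\mathfrak{m}$.
Any hyperplane containing this subspace is characteristic.
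\end{proof}

\section{Cauchy problem for lattices}\label{sec:cauchy}

Fix $q\in M$ and coordinates $(x_0,x_1,\dots,x_{N-1})=(s,x)$ centered at $q$.
We write $\partial_i=\partial/\partial x_i$, and $|x|$ for the Euclidean norm.
The aim of this section is the following result. Its point is that the constants do not depend on the lattice.

\begin{proposition}\label{prop:cauchy}
Suppose that $\{s=0\}$ is not characteristic at $q$.
Then there are $r_0,c_0>0$ with the following property.
Let $0<r\le r_0$ and $|s_0|<c_0r$, and let $\cH$ be a lattice, homogeneous if $E$ is given, on a neighborhood of
\[
K=\{s=s_0,\ |x|\le5r\}.
\]
Then the germ of $\cH$ at $p=(s_0,0)$ extends to a lattice on the ball $U$ of radius $c_0r$ centered at $q$.
\end{proposition}

Below, $c,c_1,c_2$ denote positive constants depending only on $M$ and the coordinates, whereas $C$ may depend on $\cH$ and $r$.
Vector bundles are trivial near the compact convex set $K\times\{u=0\}$.
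So $\cH$ has a frame $\Psi^0$ near the closure of a convex neighborhood $V$ of $K$, which we take within distance $6r$ of $p$.
We write $u\partial_i\Psi^0=\Gamma_i\Psi^0$, where $\Gamma_i$ is holomorphic at $u=0$.

\subsection{The case where the Euler field is transversal}\label{ss:euler}

Suppose first that $\ker ds$ is a subalgebra of $T_qM$ containing $e$. Then $E$ is given and $ds(E)\ne0$ at $q$.
For small $c_0$, the ball $U$ is covered by short trajectories of $E$ issuing from $K$.
Let $\Psi$ be the solution of $(u\partial_u+E)\Psi+\Psi R=0$ which equals $\Psi^0$ over $K$.
It is holomorphic and invertible over $U$ for small $u\neq0$, and
\begin{equation}\label{eq:flow}
\Psi\bigl(\exp(\sigma E)p',\,\mathrm{e}^{\sigma}u\bigr)=\Psi(p',u)\,W(\sigma,u)
\end{equation}
with an invertible matrix $W$ independent of $p'$.
By homogeneity, $\Psi(\Psi^0)^{-1}$ satisfies a linear equation along $u\partial_u+E$ with coefficients in $\mathcal{R}$. So $\Psi$ is a frame of $\cH$ near $K$.
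The flow of $u\partial_u+E$ preserves the tensor $u^{-1}\circ$, and hence takes lattices to lattices.
By (\ref{eq:flow}), $\Psi$ is a frame of a lattice on $U$. This proves the proposition in this case.

\subsection{The linear evolution equation}

From now on $\ker ds$ is not a subalgebra containing $e$, and the Euler field plays no role.
Multiplying $\cH$ on the right by $\Psi^0(p,u)^{-1}$, we may assume that $\Psi^0(p,u)=I_N$.

The vectors $e,\partial_1,\dots,\partial_{N-1}$ generate the algebra $T_qM$.
Hence near $q$ there is a relation
$\partial_s=\sum_{|\alpha|\le d}h_\alpha(s,x)\,\partial_1^{\circ\alpha_1}\circ\dots\circ\partial_{N-1}^{\circ\alpha_{N-1}}$
with holomorphic coefficients.
Let $\mathcal{I}$ be the kernel of the algebra homomorphism $\cO[y]=\cO[y_0,\dots,y_{N-1}]\to\Theta$, $y_i\mapsto\partial_i$.
It contains
\[
\ell=y_0-h,\qquad h=\sum_{|\alpha|\le d}h_\alpha\,y_1^{\alpha_1}\cdots y_{N-1}^{\alpha_{N-1}}.
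\]
If $\partial_i\circ\partial_j=\sum c_{ij}^k\partial_k$ and $e=\sum e^k\partial_k$, then $\mathcal{I}$ is generated by
\begin{equation}\label{eq:gens}
f_{ij}=y_iy_j-\sum_kc_{ij}^ky_k,\qquad f_e=\sum_ke^ky_k-1.
\end{equation}
By \cite[Theorem 2.5]{HMT}, the $F$-manifold identity is equivalent to $\{\mathcal{I},\mathcal{I}\}\subset\mathcal{I}$, where
$\{f,g\}=\sum_i(\partial_{y_i}f\,\partial_ig-\partial_if\,\partial_{y_i}g)$.

\begin{lemma}\label{lem:gen}
If $r_0$ and $c_0$ are small, there is a row vector $w^0(x)$, holomorphic near $|x|\le3r$, such that $w^0\Psi^0$ generates the $\Theta$-module $\cH/u\cH$ at every point of $\{s=s_0,\ |x|\le3r\}$.
\end{lemma}

\begin{proof}
Let $L\subset T^*M$ be the complex subspace defined by $\mathcal{I}$. It is finite over $M$.
Let $L_a$ be its part over $\{s=a\}$.
Over $K$, the module $\cH/u\cH$ is a line bundle on $L_{s_0}\cap\{|x|\le5r\}$.

The real analytic function $|x|^2$ is proper on $L_0$ near its zero set, which is finite.
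By the local conic structure of analytic sets, the components of $L_0\cap\{|x|<4r\}$ are contractible for all small $r$.
The Hamiltonian flow of $\ell$ preserves $L$, satisfies $\dot s=1$, and has bounded speed over a neighborhood of $q$.
For small $c_0$ it therefore maps $L_0\cap\{|x|<4r\}$ homeomorphically onto an open subset of $L_{s_0}\cap\{|x|<5r\}$ which contains $L_{s_0}\cap\{|x|<7r/2\}$.
So our line bundle has zero Chern class on the last space. That space is Stein, hence the bundle is trivial on it.
\end{proof}

\begin{lemma}\label{lem:type}
On $V$ we have $\|\Psi^0(\cdot,u)^{\pm1}\|\le C\exp(cr/|u|)$ for small $u\ne0$.
\end{lemma}

\begin{proof}
Along the segment $p+\sigma X$, $0\le\sigma\le1$, from $p$ to a point of $\overline V$, we have $u\partial_\sigma\Psi^0=\Gamma_X\Psi^0$.
By Definition~\ref{def:lat}(iii), the eigenvalues of $\Gamma_X|_{u=0}$ are those of $X\circ$, so they have modulus less than $cr$.
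Thus near each $(\sigma,X)$, and for small $u$, there is a norm on $\C^N$ in which $\|\Gamma_X\|<cr$.
By compactness, finitely many norms and a bounded number of subsegments suffice for all segments.
Apply Gronwall's inequality on each subsegment. The changes of norm affect only $C$.
The same argument applies to the inverse.
\end{proof}

We now use the spaces $\cG_\theta$ of two-sided series in $u$ defined in Appendix~\ref{app}.
A product at most doubles the index $\theta$. We fix $\theta=2^{-3N-20}$, which leaves room for all the products below.
The spaces also depend on a scale $\varepsilon$, which we choose as follows.

The form $\sum_i\tr\Gamma_i\,dx_i=u\,d\log\det\Psi^0$ is closed.
So its value $X\mapsto\tr(X\circ)$ at $u=0$ is closed on $V$, and then on a fixed ball around $q$.
Let $\varphi$ be its primitive with $\varphi(p)=0$; it is $O(r)$ within distance $6r$ of $p$.
Put $\varepsilon=\Lambda r$. If $\Lambda\ge1$ is a large constant, independent of $\cH$ and $r$, then Lemmas~\ref{lem:type} and~\ref{lem:alg}(iii) show that $\exp(\pm\varphi/u)$ and the entries of $(\Psi^0)^{\pm1}$ belong to $\cG_\theta$.

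\begin{lemma}\label{lem:evol}
There is $c_1>0$ such that the problem
\begin{equation}\label{eq:evol}
u\partial_s\psi=\sum_{|\alpha|\le d}h_\alpha\,(u\partial_x)^\alpha\psi,\qquad \psi|_{s=s_0}=w^0\Psi^0|_{s=s_0}
\end{equation}
has a solution $\psi\in\cG_{2\theta}(P)^N$ on $P=\{|s-s_0|<c_1r,\ |x|<2r\}$.
\end{lemma}

\begin{proof}
The equation reads $\partial_s\psi=\sum_{l=0}^du^{l-1}P_l(s)\psi$, where $P_l=\sum_{|\alpha|=l}h_\alpha\partial_x^\alpha$.
Picard iteration gives
\[
\psi=\sum_{n\ge0}\sum_{m=0}^{dn}u^{m-n}\,U_{n,m}(s)\,\psi|_{s=s_0},
\]
where $U_{n,m}$ is the sum of the $n$-fold iterated integrals of $P_{l_1}\cdots P_{l_n}$ with $l_1+\dots+l_n=m$.
Regard it as an operator from bounded holomorphic functions on $|x|<3r$ to those on $|x|<2r$.
Divide the gap $r$ into $m$ equal parts and use Cauchy's inequality for each derivative.
Since $m^m\le\mathrm{e}^{dn}m!$ and there are at most $(d+1)^n$ terms, we get
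\[
\|U_{n,m}(s)\|\le(c|s-s_0|)^n\,\frac{m!}{n!\,r^m}.
\]
By (\ref{eq:fact}), $m!/n!\le2^{m+n}\langle m-n\rangle$.
Hence the norm (\ref{eq:norm}) of the operator series $\sum u^{m-n}U_{n,m}$ on $|s-s_0|<c_1r$ is at most
\[
\sum_{n\ge0}\sum_{m=0}^{dn}(cc_1)^n\,\Lambda^{m-n}\,(2/\theta)^{m+n}.
\]
This is finite if $c_1$ is small.
The estimate proving Lemma~\ref{lem:alg}(i) applies equally to operator coefficients, and gives $\psi\in\cG_{2\theta}(P)^N$.
Each coefficient of $\psi$ is a uniformly convergent sum, so (\ref{eq:evol}) follows by termwise differentiation.
\end{proof}

Define commuting operators on row vectors by $D_iw=u\partial_iw+w\Gamma_i$, so that $u\partial_i(w\Psi^0)=(D_iw)\Psi^0$.
For $b=\sum b_\alpha y^\alpha\in\cO[y]$ put $\widehat b=\sum b_\alpha D^\alpha$.

\begin{lemma}\label{lem:pos}
The series $w=\psi(\Psi^0)^{-1}$ on $P\cap V$ satisfies $\widehat\ell\,w=0$ and contains no negative power of $u$.
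\end{lemma}

\begin{proof}
The equation $\widehat\ell\,w=0$ restates (\ref{eq:evol}).
Modulo $u$, the operator $\widehat\ell$ is the action of $\ell$ on $\cH/u\cH$, which is zero because $\ell\in\mathcal{I}$.
Dividing by $u$, we get $\partial_sw=\mathcal{P}w$, where $\mathcal{P}$ is a differential operator in $x$ with coefficients in $\mathcal{R}$.
The part $w^-$ of $w$ with negative powers therefore satisfies $\partial_sw^-=(\mathcal{P}w^-)^-$.
It vanishes on $s=s_0$, where $w=w^0$.
By induction its coefficients vanish there to every order, so $w^-=0$.
\end{proof}

\subsection{Construction of the extended lattice}

Let $\Psi$ be the matrix with rows $u\partial_i\psi$, $0\le i<N$.
On $P\cap V$ we have $\Psi=G\Psi^0$, where $G$ is the power series with rows $D_iw$.
By the choice of $w^0$, its constant term is invertible on a connected neighborhood $P'$ of $\{s=s_0,\ |x|<2r\}$ in $P\cap V$.
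The size of $P'$ depends on $\cH$. The next lemma removes this dependence.

\begin{lemma}\label{lem:inv}
There is $c_2>0$ such that on $P''=\{|s-s_0|<c_2r,\ |x|<r\}$ the series $\Delta=\exp(-\varphi/u)\det\Psi$ has no negative power of $u$ and its constant term $\Delta_0$ has no zero.
\end{lemma}

\begin{proof}
The function $\exp(-\varphi/u)\det\Psi^0$ is a unit of $\mathcal{R}$ on $V$.
So $\Delta$ has no negative power on $P'$, hence none on $P$, and $\Delta_0(p)\ne0$.
We shall show that $d\log\Delta_0$ is governed by a linear system which depends only on $M$.

We compute with formal power series in $u$ on $P'$.
The map $b\mapsto\widehat b\,w \bmod u$ identifies $\cO[y]/\mathcal{I}=\Theta$ with $\cO^N$.
So for $f\in\mathcal{I}$ there is a unique $\gamma(f)=\sum_k\gamma(f)^ky_k$ with
\[
\widehat f\,w\equiv u\,\widehat{\gamma(f)}\,w\pmod{u^2}.
\]
Write $D_iD_jw=\sum_k(\Gamma_i')_{jk}D_kw$. Then $(\Gamma'_i)_{jk}=c_{ij}^k+u\gamma(f_{ij})^k+O(u^2)$.
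Since $\Gamma_i'G=u\partial_iG+G\Gamma_i$, we have $u\partial_i\log\Delta=\tr\Gamma_i'-\partial_i\varphi$, and so
\begin{equation}\label{eq:Delta}
\partial_i\Delta_0=\Bigl(\sum_j\gamma(f_{ij})^j\Bigr)\Delta_0.
\end{equation}

The composition $\widehat b\,\widehat f$ has the symbol $\sum_\alpha u^{|\alpha|}(\partial_y^\alpha b)(\partial^\alpha f)/\alpha!$.
For $b\in\cO[y]$ and $f\in\mathcal{I}$ this gives
\begin{equation}\label{eq:g1}
\gamma(bf)\equiv b\,\gamma(f)-\sum_i\partial_{y_i}b\,\partial_if\pmod{\mathcal{I}}.
\end{equation}
It also shows that $[\widehat\ell,\widehat f\,]$ has the symbol $u\{\ell,f\}+u^2\beta(f)+O(u^3)$, where
\[
\beta(f)=\tfrac12\sum_{i,j}\bigl(\partial_{y_i}\partial_{y_j}\ell\;\partial_i\partial_jf-\partial_{y_i}\partial_{y_j}f\;\partial_i\partial_j\ell\bigr).
\]
As $\widehat\ell\,w=0$, we have $\widehat\ell\,\widehat b\,w=[\widehat\ell,\widehat b\,]w$ for every $b\in\cO[y]$.
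Apply $\widehat\ell$ to both sides of an expansion
$\widehat f\,w=u\,\widehat{\gamma(f)}\,w+u^2\,\widehat b\,w+O(u^3)$ and compare the coefficients of $u^2$.
Since $\{\ell,f\}\in\mathcal{I}$, the result is
\begin{equation}\label{eq:g2}
\gamma(\{\ell,f\})+\beta(f)\equiv\{\ell,\gamma(f)\}\pmod{\mathcal{I}}.
\end{equation}

Let $f$ run over the generators (\ref{eq:gens}), and let $\vec\gamma$ be the vector of all components $\gamma(f)^k$.
Express each $\{\ell,f\}$ in terms of the generators, once and for all near $q$.
By (\ref{eq:g1}), the left side of (\ref{eq:g2}) is affine in $\vec\gamma$. The right side is
\[
\sum_k\Bigl(\partial_s\gamma(f)^k-\sum_{j\ge1}\partial_{y_j}h\;\partial_j\gamma(f)^k\Bigr)y_k+\sum_k\gamma(f)^k\,\partial_kh.
\]
Reducing modulo $\mathcal{I}$, we obtain a system
\[
\partial_s\vec\gamma=\sum_{j\ge1}M_j\,\partial_j\vec\gamma+M_0\vec\gamma+\vec\beta,
\]
whose coefficients are holomorphic near $q$ and independent of $\cH$.
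The restriction of $\vec\gamma$ to $s=s_0$ is holomorphic on $|x|<2r$.
By the linear Cauchy--Kovalevskaya theorem (the iteration of Lemma~\ref{lem:evol} with $d=1$ and no parameter $u$), $\vec\gamma$ continues holomorphically from $p$ to $P''$ for some $c_2\le c_1$ depending only on these coefficients.
Then (\ref{eq:Delta}) holds on $P''$ with holomorphic coefficients. Since $\Delta_0(p)\ne0$, the function $\Delta_0$ has no zero there.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:cauchy}]
Take $c_0<\min(1,c_2/2)$, so that $U$ is relatively compact in $P''$.
By Lemmas~\ref{lem:inv} and~\ref{lem:alg}, both $\Psi$ and $\Psi^{-1}=\exp(-\varphi/u)\Delta^{-1}\operatorname{adj}\Psi$ have entries in $\cG_{\theta'}(P'')$, where $\theta'=2^{N+4}\theta$.
Lemma~\ref{lem:gauge} gives $G^\flat=I_N+O(u)$ on $U$ such that $\Psi^\flat=G^\flat\Psi$ converges for all $u\ne0$.

The convergent series $\exp(-\varphi/u)\det\Psi^\flat=\Delta\det G^\flat$ has no negative power, and its constant term is $\Delta_0$.
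Hence $\Psi^\flat\in GL_N(\mathcal{K})$ on $U$.
Near $p$, the convergent series $\Psi^\flat(\Psi^0)^{-1}=G^\flat G$ has no negative power and has an invertible constant term.
So $\Psi^\flat$ is a frame of $\cH$ near $p$, and there
\[
u\partial_i\Psi^\flat\,(\Psi^\flat)^{-1}=(c_{ij}^k)_{j,k}+O(u).
\]
This is a statement about Laurent coefficients which are holomorphic on $U$, so it holds on all of $U$.
It says that the rows of $\Psi^\flat$ generate a lattice.
\end{proof}

\section{Meromorphic continuation of flat structures}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $M$ be any $F$-manifold, with or without an Euler field.
\begin{enumerate}
\item[{\rm (i)}] Let $\Omega\subset M$ be a domain which near a boundary point $q$ is one side of a real $C^1$ hypersurface, not characteristic at $q$.
Then every meromorphic flat structure on $\Omega$ extends to a neighborhood of $q$. The neighborhood can be chosen independently of the structure.
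\item[{\rm (ii)}] Let $\Sigma$ be a complex hypersurface in an open set $\Omega\subset M$, smooth and not characteristic at $q$.
Suppose that a germ of a flat structure continues meromorphically along every path in $\Omega\setminus\Sigma$.
Then near $q$ each of its branches is single-valued and extends meromorphically across $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose coordinates at $q$ in which $\Omega=\{\varrho<0\}$ with $\varrho$ of class $C^1$ and $d\varrho(q)=d\operatorname{Re}s$.
Put $s_0=-c_0r/2$. For small $r$ the set $K$ of Proposition~\ref{prop:cauchy} lies in $\Omega$, so the germ of the lattice at $p$ extends to $U$.
Moreover $\Omega\cap U$ is star-shaped with respect to $p$.
Indeed, on a segment from $p$ to a point of $U$, the function $\varrho$ is negative if the endpoint has $\operatorname{Re}s\le s_0/2$, and is increasing otherwise.
By Lemma~\ref{lem:lat}(i), the extension agrees with the given lattice on $\Omega\cap U$.

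(ii) Choose coordinates with $\Sigma=\{s=0\}$, a small $r$, and $0<|s_0|<c_0r$.
A branch at $p$ continues to a neighborhood of the simply connected set $K\subset\Omega\setminus\Sigma$.
By Proposition~\ref{prop:cauchy} it extends to a lattice on $U$.
By uniqueness of continuation, this lattice gives all continuations of that branch inside $U\setminus\Sigma$.
\end{proof}

Since the hypothesis allows poles, the theorem can be iterated.

\begin{corollary}\label{cor:leaf}
Let $\mathcal{F}$ be a holomorphic foliation of an open subset of $M$ whose tangent space at each point $q$ lies in $\C[E]+\mathfrak{r}_q^2$.
Then every germ of a flat structure continues meromorphically along every path in a leaf of $\mathcal{F}$.
In particular, if $M$ is regular, it continues meromorphically along every path in $M$.
\end{corollary}

\begin{proof}
Take a foliation chart $(s,x)$ with leaves $x=\mathrm{const}$; now $s$ may have several components.
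It suffices to continue a meromorphic flat structure from a neighborhood of the origin to a neighborhood of any ball $\{|s|<b,\ x=0\}$ with closure in the chart.
For small $r$ consider the ellipsoids
\[
\Omega_a=\{|s|^2/a^2+|x|^2/r^2<1\},\qquad r\le a\le b.
\]
The structure is defined near $\overline\Omega_r$, and there is a largest $a$ such that it extends to $\Omega_a$.
Boundary points of $\Omega_a$ with $s=0$ lie in $\overline\Omega_r$.
At the others, the complex tangent hyperplane does not contain the tangent space of $\mathcal{F}$, so it is not characteristic by Lemma~\ref{lem:char}.
Hence the structure extends to a small ball centered at each boundary point.
If two such balls meet, their intersection is convex and meets $\Omega_a$, so the two extensions agree.
Thus the structure is defined near $\overline\Omega_a$, which forces $a=b$.
For regular $M$ take the foliation with $N$-dimensional leaves.
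\end{proof}

Any finite-dimensional commutative unital algebra $\mathsf{A}$ is an $F$-manifold with the constant product, and the position vector $\bz$ is an Euler field.
By the corollary, every germ of a flat structure at $\bz$ extends meromorphically to a neighborhood of the whole affine space $\bz+\mathfrak{r}^2$.
These $F$-manifolds also show that no characteristic hyperplane can be admitted in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Let $\mathsf{A}'=\ker\kappa$ be any unital subalgebra of codimension one in $\mathsf{A}$.
On the $F$-manifold $\mathsf{A}$ with $E=\bz$, there is a flat structure on $\mathsf{A}\setminus\mathsf{A}'$ whose flat coordinates branch along $\mathsf{A}'$.
Without the Euler field, there is a flat structure on $\{|\kappa|<1\}$ with a natural boundary.
\end{proposition}

\begin{proof}
The character $\chi$ by which $\mathsf{A}'$ acts on $\mathsf{A}/\mathsf{A}'$ is a weight of the $\mathsf{A}'$-module $\mathsf{A}$.
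So there is $v\ne0$ with $a\circ v=\chi(a)v$ for all $a\in\mathsf{A}'$. We scale it so that $\kappa(v)\in\{0,1\}$.
The operator $\nu(Y)=\kappa(Y)v$ commutes with multiplication by $\mathsf{A}'$.
For a function $f$ of one variable, take $t=\bz+f(\kappa(\bz))v$ as flat coordinates.
Then $\nabla_XY=\partial_XY+\phi\,\kappa(X)\nu(Y)$ with $\phi=f''/(1+\kappa(v)f')$. Hence $\nabla e=0$ and
\[
(\nabla_X\circ)(Y,\cdot\,)=\phi\,\kappa(X)\bigl([\nu,Y\circ]-\kappa(Y)\,v\circ\bigr).
\]
The last factor depends on $Y$ only through $\kappa(Y)$, so $\nabla(\circ)$ is symmetric.
For the second assertion, take $f$ with $|f'|<1$ on the unit disc and the circle as natural boundary.
For the first, take $f(\sigma)=\sigma\log\sigma$ if $\kappa(v)=0$, and $f(\sigma)=\sigma^{1/2}-\sigma$ if $\kappa(v)=1$.
Then $Et=t+\kappa(t)v$ and $Et=t-\frac12\kappa(t)v$ respectively, so $\nabla\nabla E=0$.
\end{proof}

\begin{remark}
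As in Dubrovin's theorem, the independent variable is the point of the $F$-manifold.
As a function of the flat coordinates, the potential may branch at critical values of the map $t$.
\end{remark}

\section{Tau function of a regular flat structure}\label{sec:tau}

For a partition $m=(m_1,\dots,m_n)$ of $N$ let $\mathsf{A}_m=\bigoplus_k\C[\zeta]/(\zeta^{m_k})$.
Write its elements as $\bz=\bigl(\sum_lz_{k,l}\zeta^l\bigr)_k$. The $z_{k,l}$ are the {\it canonical coordinates}.
The generators of this algebra form the regular $F$-manifold
\[
X_m=\{\bz:\ z_{j,0}\ne z_{k,0}\text{ for }j\ne k,\quad z_{k,1}\ne0\text{ if }m_k\ge2\}.
\]
By \cite[Theorem 3]{DH}, a germ of a regular $F$-manifold is determined, up to a unique isomorphism, by the conjugacy class of $E\circ$ at the base point.
So every germ of a regular flat structure lives on some $X_m$, at a point $p=(a_k+\zeta)_k$.

Fix any $\lambda\in\C$ and put $A(z)=-(z-T)^{-1}(B+\lambda)$.
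By (\ref{eq:str}), the extended generalized Okubo system of \cite{KM},
\begin{equation}\label{eq:okubo}
dY=(dz-\Phi)\,A\,Y,
\end{equation}
is integrable.
Put $(X,Y)=\tr XY-\tr X\tr Y$ and $Q(z)=\frac12(A,A)$.
Let $\Res$ denote the coefficient of $z^{-1}$ in the expansion on a large circle.
The fields $\xi(E)$, $\xi\in\C[z]$, span $\Theta$, and we define a $1$-form by
\begin{equation}\label{eq:omega}
\omega(\xi(E))=\Res\,\xi(z)Q(z).
\end{equation}

\begin{lemma}\label{lem:closed}
The form $\omega$ is well defined and closed.
\end{lemma}

\begin{proof}
The function $-Q$ is the sum of the principal $2\times2$ minors of $A$.
By Jacobi's formula for the minors of an inverse, $\det(z-T)\,Q$ is a polynomial.
If $\xi(E)=0$ at a point, then $\det(z-T)$ divides $\xi$ by regularity, so $\Res\xi Q=0$.

Write $\xi A=P_\xi+N_\xi$, where $P_\xi$ is a polynomial in $z$ and $N_\xi=\xi(T)A=O(1/z)$.
By (\ref{eq:okubo}), the derivative of $A$ along $\xi(E)$ is $P_\xi'+[P_\xi,A]-(\xi A)'$, where the prime is $\partial_z$.
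So that of $Q$ is $(A,P_\xi')-2\xi'Q-\xi Q'$.
For a second polynomial $\mu$ we have $[\xi(E),\mu(E)]=(\xi\mu'-\xi'\mu)(E)$ by \cite{HM}. Hence
\[
d\omega(\xi(E),\mu(E))=\Res\bigl\{(N_\mu,P_\xi')-(N_\xi,P_\mu')+(\xi\mu'-\xi'\mu)Q\bigr\}.
\]
The last term has the same residue as $(\xi A,(\mu A)')$, and hence as $(P_\xi,N_\mu')+(N_\xi,P_\mu')$.
The total is $\Res\,(P_\xi,N_\mu)'=0$.
\end{proof}

In the semisimple case $\omega$ is, up to an elementary term, the form of Jimbo--Miwa--Ueno \cite{JMU}.
Let $d\log\tau=\omega$. Along a curve with velocity $\xi(E)$ we have
\begin{equation}\label{eq:ode}
\partial_sT=\xi(T)+[\xi(T),B],\qquad u\partial_sS=\xi(T)S,\qquad \partial_s\log\tau=\Res\xi Q.
\end{equation}
We solve these equations by moving the $z$-plane with the vector field $\xi\partial_z$.
The description of isomonodromy by changes of coordinate is familiar from \cite{BF,Heu}, and the determinant below is of the kind used in \cite{Mal1,SW,Pa}.

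\begin{lemma}\label{lem:step}
Let $\xi(z,s)$ be a polynomial in $z$, holomorphic for $|s|<\delta$, with $|\xi|\le\rho/(2\delta)$ for $|z|\le4\rho$.
Let $B$ be any matrix, and $T_0$ any matrix with eigenvalues in $|z|<\rho$.
Consider the local solution of {\rm (\ref{eq:ode})} with $(T,S,\tau)=(T_0,I_N,1)$ at $s=0$.
Then $\tau$ and all $\tau S_k$ extend holomorphically to $|s|<\delta$. They depend holomorphically on $T_0$ and on parameters in $\xi$.
\end{lemma}

\begin{proof}
Every construction below is holomorphic in the parameters.

{\it Step 1: a factorization.}
For small $s$ let $Y$ be a fundamental solution of the compatible system $Y'=AY$, $\partial_sY=-\xi(T)AY$, and put $Y_0=Y|_{s=0}$.
By the second equation, $G=YY_0^{-1}$ is holomorphic and invertible for $|z|>\rho$, and $G(\infty)=I_N$.
Let $\phi_s$ be the flow of $\dot z=\xi(z,s)$.
For all $|s|<\delta$, the map $\phi_s^{-1}$ is defined on $|z|<3\rho$ and moves points by less than $\rho/2$.
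Put $\widetilde Y=Y_0\circ\phi_s^{-1}$, so that $(\partial_s+\xi\partial_z)\widetilde Y=0$.
The matrices
\[
F=Y_0\widetilde Y^{-1},\qquad \widetilde A=\widetilde Y'\,\widetilde Y^{-1}
\]
are single-valued and holomorphic for $3\rho/2<|z|<3\rho$ and all $|s|<\delta$, and $F^{-1}\partial_sF=\xi\widetilde A$.
On the other hand $(\partial_s+\xi\partial_z)Y=P_\xi Y$ with $P_\xi$ polynomial in $z$.
Hence $Y=H\widetilde Y$ for small $s$, with $H$ holomorphic and invertible in $|z|<3\rho$.
Thus $F=G^{-1}H$ for small $s$.

The function $\det F$ has winding number zero on the circle $|z|=2\rho$, and $-\log\det G$ is the part of $\log\det F$ with negative powers of $z$.
So $\tr A=\tr A|_{s=0}+(\log\det G)'$ extends holomorphically to $|s|<\delta$ near this circle.

{\it Step 2: the determinant.}
Let $\Pi$ be the projection of the row vectors of class $L^2$ on $|z|=2\rho$ onto the span of the negative powers of $z$.
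On its image define $\mathcal{T}_F\sigma=\Pi(\sigma F)$. Then
\[
\partial_s\mathcal{T}_F=\mathcal{T}_{\xi\widetilde A}\,\mathcal{T}_F+\mathcal{S},\qquad
\mathcal{S}\sigma=\Pi\bigl((1-\Pi)(\sigma F)\cdot\xi\widetilde A\bigr),
\]
and $\mathcal{S}$ is of trace class because the symbols are analytic.
Let $\mathcal{U}$ be the invertible solution of $\partial_s\mathcal{U}=\mathcal{T}_{\xi\widetilde A}\,\mathcal{U}$, $\mathcal{U}(0)=1$.
As $\partial_s(\mathcal{U}^{-1}\mathcal{T}_F)=\mathcal{U}^{-1}\mathcal{S}$, the determinant $\tau_0=\det(\mathcal{U}^{-1}\mathcal{T}_F)$ exists.
By Fredholm theory, $\tau_0$ and $\tau_0\mathcal{T}_F^{-1}$ are holomorphic for $|s|<\delta$.
So is $\tau_0G$, because $G=I_N-\mathcal{T}_F^{-1}\Pi F$.

For small $s$ we have $\mathcal{T}_F^{-1}\sigma=\Pi(\sigma H^{-1})G$.
Hence $\mathcal{S}\mathcal{T}_F^{-1}$ is the compression by $\Pi$ of
\[
\sigma\longmapsto\frac1{2\pi i}\oint\sigma(z_1)\,\frac{H(z_1)^{-1}H(z)-I_N}{z-z_1}\,dz_1\cdot\xi\widetilde A(z).
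\]
This operator has a smooth kernel and vanishes on $\ker\Pi$. Its trace gives
\[
\partial_s\log\tau_0=\Res\xi\tr(H^{-1}H'\widetilde A)=\tfrac12\Res\xi\,(\tr A^2-\tr\widetilde A^2),
\]
where we used $H^{-1}AH=H^{-1}H'+\widetilde A$.
Therefore $\partial_s\log(\tau/\tau_0)=\frac12\Res\xi\,(\tr\widetilde A^2-(\tr A)^2)$, which is holomorphic for $|s|<\delta$ by Step 1.
So $\tau$ and $\tau G$ are holomorphic there.

{\it Step 3: the calibration.}
Since $\tr A$ extends holomorphically for every $\lambda$, so do $\tr(z-T)^{-1}$, $\tr\bigl((z-T)^{-1}B\bigr)$ and their $z$-derivatives.
A change of $\lambda$ alters $Q$ by a polynomial in these four functions, and so alters $\tau$ by a nowhere vanishing holomorphic factor.
We may thus assume that $B_\lambda=B+\lambda$ has no integer eigenvalue. As formal series in $1/z$,
\[
G=I_N+\sum_{k\ge1}(-1)^kS_k\,(\partial_z^kY_0)Y_0^{-1}.
\]
Indeed both sides equal $I_N$ at $s=0$ and satisfy $\partial_sG=-\xi(T)(G'+GA|_{s=0})$, which determines the coefficients recursively.
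The $k$-th term begins with $S_kB_\lambda(B_\lambda+1)\cdots(B_\lambda+k-1)z^{-k}$.
So each $S_k$ is a linear function, independent of $s$, of finitely many coefficients of $G$.
\end{proof}

\begin{theorem}\label{thm:tau}
Consider any germ of a regular flat structure of Jordan type $m$, and let $\widetilde X_m$ be the universal covering of $X_m$.
Then $\tau$ and all $\tau S_k$ extend holomorphically to $\widetilde X_m$.
In particular the flat coordinates and the potential vector field are quotients of holomorphic functions on $\widetilde X_m$ by $\tau$.
For a Frobenius manifold, the WDVV potential is such a quotient by $\tau^2$.
\end{theorem}

\begin{proof}
Normalize $S(p)=I_N$ and $\tau(p)=1$. Then $T=T(p)+S_1+[S_1,B]$ by (\ref{eq:str}).
Suppose that $\tau$ and $\tau S_k$ have been continued holomorphically to a point $p'$ with $\tau(p')\ne0$.
We continue them to any ball centered at $p'$ with closure in $X_m$.

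On a radius $\bz(s)=p'+sv$, $0\le s\le1$, we have $v=\xi(\bz(s),s)$ for a unique polynomial $\xi$ of degree less than $N$, whose coefficients are holomorphic in $(s,v)$.
So (\ref{eq:ode}) holds.
By the identity theorem, the eigenvalues of any continuation of $T$ are the numbers $z_{k,0}(s)$.
Hence $\rho$ and $\delta$ in Lemma~\ref{lem:step} can be chosen uniformly near the segment, independently of the solution.
Apply the lemma finitely many times, restarting each time at a value of $s$ where $\tau\ne0$.
This continues $\tau$ and $\tau S_k$ to $s=1$, holomorphically in $v$, and hence to the ball.

The points where $\tau\ne0$ are dense, so chains of such balls give the continuation along every path.
The monodromy theorem finishes the proof.
\end{proof}

\begin{remark}\label{rem:JMU}
For a Frobenius manifold, $T$ is self-adjoint and $B$ is a scalar plus a skew-adjoint matrix.
If $m_k\ge2$, the coefficient of $(z-z_{k,0})^{-m_k}$ in $A$ is the product of a self-adjoint nilpotent matrix of rank one with $B+\lambda$.
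It has trace zero and rank at most one, so it is nilpotent.
This is why the hypotheses of \cite{JMU,Miw} fail.
M. Bertola and M. Y. Mo \cite{BM} defined isomonodromic deformations and tau functions for non-diagonalizable leading coefficients under a genericity condition. Theorem~\ref{thm:tau} needs no such condition.
\end{remark}

\begin{remark}
Take a smooth complete intersection in projective space, of dimension $n\ge3$ and with $c_1\ne0$.
The ambient part of its big quantum cohomology is a convergent Frobenius manifold of dimension $n+1$ \cite{Ir,Zi}.
Near the large radius limit, $E\circ$ is close to the cup product with $c_1$, which is a single Jordan block.
So this manifold is regular, and Theorem~\ref{thm:tau} gives the global continuation of its Gromov--Witten potential.
For Fano index $2\le\iota<n$, the hyperplane class satisfies $H^{n+1}=\mathrm{const}\cdot H^{n+1-\iota}$ in the small quantum ring \cite{Gi1}.
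The Jordan type is then $(n+1-\iota,1,\dots,1)$, which is not semisimple.
\end{remark}

\section{Coalescence of regular flat structures}\label{sec:conf}

Consider a germ of a regular flat structure at $p=(a_k+\zeta)_k\in X_m$, with initial values $(T^0,B,e)$.
The row $e$ satisfies $eB=e$ and is cyclic for $T^0$.
Conversely, any triple with these two properties is the initial value of a germ of a regular flat structure.
This follows from Malgrange's universal deformation \cite{Mal2} and \cite[Chapter VII, Theorem 3.6]{Sab}; see also \cite{DH,KM}.
So each matrix $T^1$ near $T^0$ defines a flat structure with initial values $(T^1,B,e)$.

To compare these structures, factor $\det(z-T^1)=\prod_k\chi_k(z-a_k)$, where $\chi_k(\zeta)$ is monic and close to $\zeta^{m_k}$.
Put $\mathsf{A}(T^1)=\bigoplus_k\C[\zeta]/(\chi_k)$.
By \cite[Theorem 3]{DH}, the $F$-manifold belonging to $T^1$ is the germ of $\mathsf{A}(T^1)$ at $(a_k+\zeta)_k$.
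The monomials $\zeta^l$, $l<m_k$, give all these algebras the same linear coordinates $z_{k,l}$.
Let $\tau(\bz;T^1)$ and $S(\bz;T^1)$ be normalized at the base point.

\begin{theorem}\label{thm:conf}
The functions $\tau$ and $\tau S_k$ are holomorphic in $(\bz,T^1)$ on a neighborhood of $\widetilde X_m\times\{T^0\}$.
Thus, for every partition $m'$ refining $m$, every regular flat structure of type $m$ is a limit of flat structures of type $m'$ with the same $B$, in the sense that $\tau$ and $\tau S_k$ converge uniformly on compact subsets of $\widetilde X_m$.
\end{theorem}

\begin{proof}
The product of $\mathsf{A}(T^1)$ depends holomorphically on $T^1$.
If $T^1$ is close enough to $T^0$, all points of a given compact subset of $X_m$ generate $\mathsf{A}(T^1)$.
So the polynomial $\xi$ in the proof of Theorem~\ref{thm:tau} depends holomorphically on $T^1$, and $\rho$, $\delta$ can be chosen independently of $T^1$.
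Lemma~\ref{lem:step} makes no assumption on the Jordan form and allows parameters.
Hence the same proof continues $\tau$ and $\tau S_k$, as germs in $(\bz,T^1)$, along every path in $X_m\times\{T^0\}$.
Finally, $T^0$ is conjugate to a companion matrix, so it is a limit of regular matrices of any type $m'$ refining $m$.
\end{proof}

If $T^1$ has simple eigenvalues $a_k+\zeta_{k,j}$, its flat structure is semisimple, with the usual canonical coordinates $\sum_lz_{k,l}\zeta_{k,j}^l$.
For $N=4$, the theorem turns each arrow of the degeneration scheme of Jordan forms, which \cite{KM} matched with the cascade from PVI to PII, into a global limit of flat coordinates and potential vector fields.

\begin{corollary}
Every regular Frobenius manifold is, in the sense of Theorem~{\rm\ref{thm:conf}}, a limit of semisimple Frobenius manifolds.
If $\lambda$ is chosen so that $B+\lambda$ is skew-adjoint, then
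\[
\mathsf{G}=-\frac12\log\tau-\frac1{24}\log\det\Bigl(\frac{\partial t}{\partial\bz}\Bigr)
\]
solves Getzler's genus one equation.
\end{corollary}

\begin{proof}
Matrices with simple spectrum are dense among the $\eta$-self-adjoint ones; choose $T^1$ among them.
Since $B+B^*$ is a scalar, the first equation of (\ref{eq:ode}) preserves self-adjointness.
So $T$ and $\Phi$ are self-adjoint everywhere, and $\eta$ is a Frobenius metric for the structure defined by $T^1$.
For this structure $\tau^{-1/2}$ is Dubrovin's isomonodromic tau function, and $\bz$ is a linear function of the usual canonical coordinates.
Hence $\mathsf{G}$ is, up to a constant, the solution of Getzler's equation found by Dubrovin and Y. Zhang \cite{DZ}.
That equation is polynomial in the derivatives of $\mathsf{G}$ and of the potential, so it holds in the limit $T^1\to T^0$ wherever $\mathsf{G}$ is defined.
\end{proof}

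\appendix
\section{Two-sided Gevrey series}\label{app}

In this appendix we prove the facts used in Section~\ref{sec:cauchy}. Estimates of this kind occur in \cite{Ir,Do}.
For $j\in\mathbb{Z}$ put $\langle j\rangle=j!$ if $j\ge0$, and $\langle j\rangle=1/|j|!$ if $j<0$.
Since binomial coefficients of order $n$ lie between $1$ and $2^n$,
\begin{equation}\label{eq:fact}
\langle i\rangle\langle j\rangle\le2^{|i|+|j|}\langle i+j\rangle\qquad(i,j\in\mathbb{Z}).
\end{equation}
Fix $\varepsilon>0$.
For an open set $P$ and $\theta>0$, let $\cG_\theta(P)$ be the space of formal series $f=\sum_{j\in\mathbb{Z}}f_ju^j$, $f_j\in\cO(P)$, such that
\begin{equation}\label{eq:norm}
\|f\|_\theta=\sum_{j\in\mathbb{Z}}\frac{\varepsilon^j\sup|f_j|}{\theta^{|j|}\langle j\rangle}<\infty
\end{equation}
whenever the supremum is taken over a compact subset of $P$.
This space increases with $\theta$ and is stable under differentiation along $P$.

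\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[{\rm (i)}] If $2\theta\le1$, the product of $f,g\in\cG_\theta$ is given by absolutely convergent sums, and $\|fg\|_{2\theta}\le\|f\|_\theta\|g\|_\theta$.
It is associative as long as the indices do not exceed $1$.
\item[{\rm (ii)}] If $f\in\cG_\theta$ has no negative power and $f_0$ has no zero, then $1/f\in\cG_\theta$.
\item[{\rm (iii)}] Let $f$ be holomorphic on $P\times\{0<|u|<\rho\}$ with $|f|\le C\exp(a/|u|)$, where $3a<\theta\varepsilon$. Then its Laurent series lies in $\cG_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:fact}),
$(2\theta)^{|i+j|}\langle i+j\rangle\ge(2\theta)^{|i|+|j|}\langle i+j\rangle\ge\theta^{|i|}\langle i\rangle\,\theta^{|j|}\langle j\rangle$.
This gives the estimate. Associativity follows from absolute convergence.

(ii) Since $i!\,j!\le(i+j)!$, the power series of finite norm over a compact set form a commutative Banach algebra.
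In it $\|u^n\|^{1/n}\to0$. So every series without constant term lies in the radical, and $f$ is invertible.

(iii) We may assume $a>0$. The coefficients $f_j$, $j\ge0$, grow at most geometrically.
For large $k$, Cauchy's inequality on $|u|=a/k$ gives $|f_{-k}|\le C(3a)^k/k!$.
\end{proof}

\begin{lemma}\label{lem:gauge}
Let $\Psi$ and $\Psi^{-1}$ be mutually inverse matrices with entries in $\cG_\theta(P)$, where $\theta\le1/32$, and let $U$ be open and relatively compact in $P$.
Then there is $G=I_N+O(u)$ with entries in $\cG_{8\theta}(U)$ such that $G\Psi$ has only finitely many positive powers of $u$.
In particular $G\Psi$ converges for all $u\ne0$.
\end{lemma}

\begin{proof}
Rescaling $u$, we may assume $\varepsilon=1$.
Write $[f]_{\le n}$ and $[f]_{>n}$ for the parts of $f$ with exponents at most $n$ and greater than $n$.
Consider the Banach space of matrix series $\sigma=\sum_{k\ge0}\sigma_ku^{-k}$, with bounded holomorphic coefficients on $U$ and norm $\|\sigma\|_{2\theta}$.
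On it define
\[
\mathcal{N}_n\sigma=\bigl[\,[\sigma\Psi]_{>n}\Psi^{-1}\bigr]_{\le0}.
\]
The coefficient of $u^{-l}$ in $\mathcal{N}_n\sigma$ is $\sum_{k\ge0}\sum_{j>n}\sigma_k\Psi_{k+j}(\Psi^{-1})_{-j-l}$, and
\[
\|\Psi_{k+j}\|\,\|(\Psi^{-1})_{-j-l}\|\le C\theta^{k+2j+l}\frac{(k+j)!}{(j+l)!}\le C\theta^{k+2j+l}\,2^{k+j}\,\frac{k!}{l!}.
\]
Therefore
\[
\|\mathcal{N}_n\|\le C\sup_{k\ge0}(4\theta^2)^k\sum_{j>n}(2\theta^2)^j\sum_{l\ge0}2^{-l},
\]
which is less than $1$ for large $n$.
For such $n$ put $\sigma=(1-\mathcal{N}_n)^{-1}I_N$ and $G=[\sigma\Psi]_{\le n}\Psi^{-1}$.
Then $[G]_{\le0}=\sigma-\mathcal{N}_n\sigma=I_N$ and $G\Psi=[\sigma\Psi]_{\le n}$.
The negative part of any series satisfying (\ref{eq:norm}) is entire in $1/u$, which gives the last assertion.
\end{proof}

\end{document}
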